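\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\zb}{{\bar z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\dirac}{\slashed{\partial}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dirac-harmonic spheres via Liouville's theorem]
{The structure of Dirac-harmonic maps between spheres via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of L.~Yang's classification of Dirac-harmonic maps from $S^2$ to $S^2$. It consists in observing that four explicit functions are entire and tend to zero at infinity. The same product rule, together with Taylor's formula, proves Yang's genus--degree criterion for the map part of a Dirac-harmonic map between compact surfaces to be harmonic.
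\end{abstract}

\subjclass[2020]{58E20, 53C27}
\maketitle

\section{Introduction}

Let $(M,h)$ and $(N,g)$ be oriented Riemannian surfaces, and fix a spin structure on $M$. The spinor bundle $\Sigma M$ carries the spin connection and a Hermitian product $\lan\ ,\ \ran$, linear in the first argument, for which Clifford multiplication by real vectors is skew-adjoint. A smooth map $\phi:M\to N$ determines the Dirac operator $\Dirac=e_\al\cdot\n_{e_\al}$ on sections $\psi=\psi^j\otimes V_j$ of $\Sigma M\otimes\phi^{-1}TN$. Here $\{e_\al\}$ and $\{V_j\}$ are local positive orthonormal frames of $TM$ and $\phi^{-1}TN$. The untwisted Dirac operator is written $\dirac$.

Q.~Chen, J.~Jost, J.~Li and G.~Wang \cite{cjlw} call $(\phi,\psi)$ a Dirac-harmonic map if it solves the Euler--Lagrange equations of $\int_M\big(|d\phi|^2+\lan\psi,\Dirac\psi\ran\big)$, namely
\begin{equation}\label{el}
\Dirac\psi=0,\qquad
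\tau(\phi)=\tfrac12\lan\psi^j,e_\al\cdot\psi^k\ran\,R^N(V_j,V_k)\phi_*(e_\al),
\end{equation}
where $\tau(\phi)$ is the tension field. A solution is trivial if $\phi$ is constant or $\psi=0$. For $M=N=S^2$ they obtained nontrivial solutions by taking a branched conformal map $\phi$ and
\begin{equation}\label{ansatz}
\psi=e_\al\cdot\Psi\otimes\phi_*(e_\al),
\end{equation}
where $\Psi$ is a twistor spinor, that is, $\n_v\Psi+\frac12v\cdot\dirac\Psi=0$ for all $v\in TM$.

L.~Yang \cite{y} proved that there are no others, once $\Psi$ is allowed to have poles. His proof splits $\psi$ into four components, shows that their zeros are isolated by solving a $\bar\p$-equation, and counts the zeros with Bochner formulas. It then appeals to the classification of harmonic maps between spheres and, for the converse, to the removable singularity theorem of \cite{cjlw}. Yang's criterion for $\phi$ to be harmonic was proved again by Chen, Jost, L.~Sun and M.~Zhu \cite{cjsz}, who study $\ker\Dirac$ by the Riemann--Roch formula (we rely here on the accounts in \cite{jsz,jz1}). For $M=S^2$, Jost, Sun and J.~Zhu \cite[Proposition 1.1]{jsz} gave a short proof that $\phi$ is harmonic. They compute $\dim\ker\Dirac$ from the cohomology of holomorphic line bundles, find it constant on each homotopy class, and conclude by a variational argument; see also B.~Ammann \cite{a}.

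These approaches begin by analyzing the kernel of $\Dirac$ along a map which is only known to be smooth. The point of this note is that this step can be left out. In a complex coordinate, $\psi$ is a pair $A,B$ of complex vector fields along $\phi$. The curvature term in \eqref{el} depends on $\psi$ only through $\det(A,B)$, and by the product rule this determinant is an ordinary holomorphic function. On the sphere, Liouville's theorem gives in turn
\[
\det(A,B)=0,\qquad g(\phi_z,\phi_z)=0,\qquad \det(A,\phi_z)=\det(B,\phi_z)=0.
\]
These identities say that $\phi$ is harmonic, that $\phi$ is conformal, and that $\psi$ has the form \eqref{ansatz}. No Bochner formula, holomorphic structure on $\phi^{-1}TN$, cohomology or degree enters the classification.

Several ingredients are borrowed. The local spinor frames are those of \cite{y}, and the description of the Dirac operator of a surface as a Cauchy--Riemann operator is classical \cite{hi}. That bilinear expressions in $\psi$ are holomorphic is a form of the conservation of vector and axial currents, familiar from two-dimensional field theory. On tori, Jost and J.~Zhu \cite{jz2} write the curvature term of their spinors by means of a parallel one-form, which is an instance of \eqref{map} below. Forcing holomorphic products to vanish on $S^2$ is the method of H.~Hopf \cite{ho} and E.~Calabi \cite{c}. In positive genus we end with a count of zeros, as in \cite{ew} and \cite{y}; the saving there is that Taylor's formula is enough to justify the count.

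The plan is as follows. Section \ref{s2} rewrites \eqref{el} and \eqref{ansatz} in a complex coordinate, and Section \ref{s3} contains three elementary facts about products. In Section \ref{s4} we prove the two main theorems of \cite{y}, independently of each other.

\begin{thm}[Yang]\label{t1}
Let $(\phi,\psi)$ be a Dirac-harmonic map between compact oriented Riemannian surfaces $M,N$ of genera $g_M,g_N$. Then $\phi$ is harmonic provided that $g_M=0$ or $|g_M-1|<|\deg\phi|\,|2g_N-2|$.
\end{thm}

\begin{thm}[Yang]\label{t2}
Let $(\phi,\psi)$ be a nontrivial Dirac-harmonic map between two-spheres carrying any metrics. Then $\phi$ is holomorphic or anti-holomorphic, and \eqref{ansatz} holds for a twistor spinor $\Psi$ defined outside a finite set.
\end{thm}

Yang's description of the admissible poles of $\Psi$ and his converse statement are included in Theorem \ref{t4}.

Throughout, surfaces are connected and without boundary, Dirac-harmonic maps are smooth, and repeated indices $\al,j,k$ are summed over $1,2$. Our sign convention is $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$. The basic notions of spin geometry can be found in \cite{lm}.

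\section{Euler--Lagrange equations in a complex coordinate}\label{s2}

Let $J$ be the complex structure of $N$, $K_N$ its Gauss curvature, and $\om=g(J\,\cdot\,,\cdot)$ its area form. We extend $g$ and $\om$ complex \emph{bilinearly} to $(\phi^{-1}TN)^\C$. For $X=X^jV_j$ and $Y=Y^jV_j$ this means
\[
g(X,Y)=X^1Y^1+X^2Y^2,\qquad \om(X,Y)=X^1Y^2-X^2Y^1,
\]
so $\om$ is the determinant mentioned above. We put $|X|^2=g(X,\bar X)$.

Let $z=x+iy$ be a complex coordinate on a simply connected open subset of $M$. Write $h=\la|dz|^2$, $e_1=\la^{-1/2}\p_x$ and $e_2=\la^{-1/2}\p_y$, and abbreviate $\n_z=\n_{\p_z}$, $\phi_z=\phi_*(\p_z)$, and likewise for $\zb$. Then
\begin{equation}\label{trace}
e_\al\otimes e_\al=\tfrac2\la(\p_z\otimes\p_\zb+\p_\zb\otimes\p_z),\qquad
\tau(\phi)=\tfrac4\la\n_\zb\phi_z .
\end{equation}
Let $\Sigma^\pm M$ be the $\pm1$-eigenbundles of $ie_1\cdot e_2$. Choose a unit section $\si^+$ of $\Sigma^+M$ that is constant with respect to a spin lift of $\{e_1,e_2\}$, and let $\si^-=e_1\cdot\si^+$. The Clifford relations give $e_2\cdot\si^\pm=i\si^\mp$, hence
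\begin{equation}\label{cliff}
\p_z\cdot\si^+=\la^{1/2}\si^-,\qquad
\p_\zb\cdot\si^-=-\la^{1/2}\si^+,\qquad
\p_z\cdot\si^-=\p_\zb\cdot\si^+=0 .
\end{equation}
The spin connection is $\n\si^\pm=\frac12h(\n e_1,e_2)\,e_1\cdot e_2\cdot\si^\pm$, and $h(\n e_1,e_2)=\frac i2(\bar\p-\p)\log\la$. Thus $\n\si^\pm=\pm\frac14(\bar\p-\p)\log\la\otimes\si^\pm$, or equivalently
\begin{equation}\label{conn}
\n_\zb(\la^{\mp1/4}\si^\pm)=0,\qquad \n_z(\la^{\pm1/4}\si^\pm)=0 .
\end{equation}
Given a spinor field $\psi$ along $\phi$, define local sections $A,B$ of $(\phi^{-1}TN)^\C$ by
\begin{equation}\label{AB}
\psi=\la^{-1/4}\big(\si^+\otimes A+\si^-\otimes\bar B\big).
\end{equation}
We shall use the identities
\begin{equation}\label{norms}
|A|^2+|B|^2=\la^{1/2}|\psi|^2,\qquad 4|\phi_z|^2=\la|d\phi|^2 .
\end{equation}

\begin{pro}\label{p1}
On the coordinate domain, \eqref{el} is equivalent to
\begin{gather}
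\n_\zb A=\n_\zb B=0,\label{spinor}\\
\n_\zb\phi_z=\tfrac12K_N\,J\re\big(\om(A,B)\,\phi_\zb\big).\label{map}
\end{gather}
\end{pro}

\begin{proof}
By \eqref{trace}--\eqref{conn},
\[
\Dirac\psi=2\la^{-3/4}\big(\si^-\otimes\n_\zb A-\si^+\otimes\overline{\n_\zb B}\big),
\]
which accounts for \eqref{spinor}. For a real vector $v$, \eqref{cliff} gives
\[
\lan v\cdot\psi^j,\psi^k\ran=A^jB^k\,dz(v)-\overline{B^jA^k\,dz(v)} .
\]
Since $R^N(V_1,V_2)=-K_NJ$, the curvature term in \eqref{el} is
\begin{multline*}
\tfrac12K_N\big(\lan e_\al\cdot\psi^1,\psi^2\ran-\lan e_\al\cdot\psi^2,\psi^1\ran\big)J\phi_*(e_\al)\\
=K_N\re\big(\om(A,B)\,dz(e_\al)\big)J\phi_*(e_\al).
\end{multline*}
Now use $dz(e_\al)\phi_*(e_\al)=\frac2\la\phi_\zb$ and the formula for $\tau(\phi)$ in \eqref{trace}.
\end{proof}

\begin{pro}\label{p2}
Write a spinor field on an open subset of the coordinate domain as
\begin{equation}\label{Psi}
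\Psi=\la^{1/4}(\bar u_1\si^++u_2\si^-).
\end{equation}
Then $\Psi$ is a twistor spinor if and only if $u_1$ and $u_2$ are holomorphic. Moreover, \eqref{ansatz} is equivalent to
\begin{equation}\label{prop}
A=-2u_2\phi_z,\qquad B=2u_1\phi_z .
\end{equation}
\end{pro}

\begin{proof}
Let $\Psi^\pm$ be the part of $\Psi$ in $\Sigma^\pm M$. From \eqref{trace} and \eqref{cliff} we get $\frac12\p_z\cdot\dirac\Psi=-\n_z\Psi^-$ and $\frac12\p_\zb\cdot\dirac\Psi=-\n_\zb\Psi^+$. The twistor equation therefore reads $\n_z\Psi^+=\n_\zb\Psi^-=0$. By \eqref{conn} this is $\p_\zb u_1=\p_\zb u_2=0$. Again by \eqref{trace} and \eqref{cliff},
\[
e_\al\cdot\Psi\otimes\phi_*(e_\al)
=2\la^{-1/4}\big(-u_2\,\si^+\otimes\phi_z+\bar u_1\,\si^-\otimes\phi_\zb\big),
\]
and comparison with \eqref{AB} gives \eqref{prop}.
\end{proof}

\section{Holomorphic products and their zeros}\label{s3}

Both theorems rest on the following observation.

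\begin{pro}\label{p3}
Let $X,Y$ be sections of $(\phi^{-1}TN)^\C$ over a coordinate domain, with $\n_\zb X=\n_\zb Y=0$. Then $g(X,Y)$ and $\om(X,Y)$ are holomorphic functions. If the domain is $\C$ and $|X|,|Y|\to0$ as $z\to\infty$, both functions vanish identically.
\end{pro}

\begin{proof}
As $g$ and $\om$ are parallel, the first claim is the product rule. Both functions are bounded in modulus by $|X||Y|$, so the second claim is Liouville's theorem.
\end{proof}

The next fact is needed only for Theorem \ref{t1}.

\begin{pro}\label{p4}
Let $a,b$ be smooth complex functions on a disc about $0$, such that $ab$ is holomorphic and not identically zero. Then $a$ and $b$ have nonnegative winding numbers on small circles about $0$.
\end{pro}

\begin{proof}
The Taylor series of $a$ and $b$ in $z,\zb$ at $0$ are nonzero, because their product is. Their lowest homogeneous parts $P,Q$ satisfy $PQ=cz^m$ with $c\ne0$. Degrees in $\zb$ add under multiplication, so neither $P$ nor $Q$ contains $\zb$. Hence $a=c'z^k+O(|z|^{k+1})$ with $c'\neq0$ and $k\ge0$, and $a$ has winding number $k$. The same applies to $b$.
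\end{proof}

The last fact, needed only for Theorem \ref{t2}, is classical. We include a proof for completeness.

\begin{pro}\label{p5}
A smooth map $\phi:M\to N$ with $g(\phi_z,\phi_z)=0$ in every complex coordinate is holomorphic or anti-holomorphic.
\end{pro}

\begin{proof}
Represent $\phi$ on a disc by a function $w(z)$, using a complex coordinate on $N$. The hypothesis says $w_z\overline{w_\zb}=0$. So $w_{z\zb}$ vanishes on the open set $\{w_z\ne0\}$. It also vanishes in the interior of $\{w_z=0\}$, hence everywhere by continuity. Thus $\phi$ is real analytic, and $w_z$, $\overline{w_\zb}$ are holomorphic functions with zero product. One of them vanishes on the disc, and analytic continuation finishes the proof.
\end{proof}

\section{Proof of the main theorems}\label{s4}

Each hypothesis of Theorem \ref{t1} contradicts the inequality below, so it suffices to prove the following.

\begin{thm}\label{t3}
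Let $(\phi,\psi)$ be a Dirac-harmonic map between compact oriented Riemannian surfaces. If $\phi$ is not harmonic, then
\[
|\deg\phi|\,|2g_N-2|\le g_M-1 .
\]
\end{thm}

\begin{proof}
Let $L=\phi^{-1}T^{(1,0)}N$, and write $X=X'+X''$ according to the parallel splitting $(\phi^{-1}TN)^\C=L\oplus\bar L$. By \eqref{map},
\[
\om(A,B)=i\,g(A',B'')-i\,g(A'',B')
\]
is nonzero at some point. Reversing the orientation of $N$ exchanges $L$ and $\bar L$ and affects neither \eqref{el} nor $|\deg\phi|$. So we may assume that $g(A',B'')\ne0$ somewhere.

Let $s$ and $t$ be the components of $\psi$ in $\Sigma^+M\otimes L$ and $\Sigma^-M\otimes L$. If $W$ is a local unit section of $L$ and $A'=aW$, $B''=b\overline W$, then
\[
s=\la^{-1/4}a\,\si^+\otimes W,\qquad t=\la^{-1/4}\bar b\,\si^-\otimes W .
\]
By \eqref{cliff}, the globally defined one-form $v\mapsto\lan v\cdot s,t\ran$ equals $ab\,dz=g(A',B'')\,dz$. It is holomorphic by \eqref{spinor} and Proposition \ref{p3}. As it is not identically zero, it has finitely many zeros, and so do $s$ and $t$. By Proposition \ref{p4}, the zeros of $s$ have index $\ge0$ and those of $t$ have index $\le0$.

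The sum of the indices of a section is the degree of the bundle. Also $\deg\Sigma^\pm M=\pm(g_M-1)$, since these two bundles are dual to each other and $T^{(1,0)}M\otimes\Sigma^+M\cong\Sigma^-M$. Therefore
\[
g_M-1+\deg L\ge0\ge1-g_M+\deg L .
\]
This is the assertion, because $\deg L=(2-2g_N)\deg\phi$.
\end{proof}

Now let $M$ be a sphere. As in \cite{y}, we identify it conformally with $\C\cup\{\infty\}$ and use the notation of Section \ref{s2} on $\C$. Since $h$ is a smooth metric in the coordinate $1/z$,
\begin{equation}\label{decay}
\la(z)|z|^4\to c>0\qquad(z\to\infty).
\end{equation}
If $\phi$ is nonconstant and holomorphic or anti-holomorphic, let $m_p\ge0$ be the order of vanishing of $|d\phi|$ at $p$. The following statement contains Theorem \ref{t2}.

\begin{thm}\label{t4}
Let $M$ and $N$ be two-spheres with any metrics. The Dirac-harmonic maps $(\phi,\psi)$ with $\phi$ nonconstant are exactly the pairs of the following form. The map $\phi$ is nonconstant and holomorphic or anti-holomorphic, and outside a finite set
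\[
\psi=e_\al\cdot\Psi\otimes\phi_*(e_\al),\qquad
\Psi=\la^{1/4}(\bar u_1\si^++u_2\si^-),
\]
where $u_1,u_2$ are meromorphic on $\C\cup\{\infty\}$, with poles of order at most $m_p$ at $p\in\C$ and at most $m_\infty+1$ at $\infty$. For all such data, $\Psi$ is a twistor spinor and $\psi$ extends smoothly to $M$.
\end{thm}

\begin{proof}
Let $(\phi,\psi)$ be Dirac-harmonic with $\phi$ nonconstant. By \eqref{norms} and \eqref{decay}, $|A|$, $|B|$ and $|\phi_z|$ tend to zero at infinity. By \eqref{spinor} and Proposition \ref{p3},
\[
\om(A,B)=0 .
\]
Now \eqref{map} says that $\n_\zb\phi_z=0$. So Proposition \ref{p3} applies to $\phi_z$ as well, and yields
\[
g(\phi_z,\phi_z)=0,\qquad \om(A,\phi_z)=\om(B,\phi_z)=0 .
\]
The first identity says that $\phi$ is weakly conformal on $\C$, and by continuity on $M$. By Proposition \ref{p5}, $\phi$ is holomorphic or anti-holomorphic, so $d\phi$ has finitely many zeros. Away from them, the other two identities say that $A$ and $B$ are multiples of $\phi_z$. Thus \eqref{prop} holds with smooth functions $u_1,u_2$, and applying $\n_\zb$ to \eqref{prop} shows that these are holomorphic. By Proposition \ref{p2}, $\Psi$ is a twistor spinor and \eqref{ansatz} holds. This already proves Theorem \ref{t2}.

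We turn to the poles. From \eqref{norms} and \eqref{prop},
\[
|\psi|^2=\big(|u_1|^2+|u_2|^2\big)\,\la^{1/2}|d\phi|^2 .
\]
The function $\la^{1/4}|d\phi|$ is comparable to $|z-p|^{m_p}$ near $p\in\C$, and to $|z|^{-m_\infty-1}$ near $\infty$. So for $u_1,u_2$ holomorphic outside a finite set, $|\psi|$ is bounded if and only if they are meromorphic with poles as stated. In particular the stated conditions are necessary.

Conversely, take $\phi,u_1,u_2$ as in the statement, and orient $N$ so that $\phi$ is holomorphic. Outside a finite set, $\Psi$ is a twistor spinor and $\psi$ is bounded. Fix any $p\in M$, possibly $\infty$. We now let $z$ denote a coordinate on a small disc centered at $p$, and $w$ a complex coordinate near $\phi(p)$. Then $\phi_z=w'(z)\p_w$. By Proposition \ref{p2} in this coordinate, $A$ and $B$ are holomorphic multiples of $\p_w$ on the punctured disc. The coefficients are bounded by \eqref{norms}, so they extend holomorphically over $p$ by Riemann's theorem. Hence $\psi$ is smooth at $p$. Finally, $\n_\zb\p_w=\overline{w'}\,\n^N_{\p_{\bar w}}\p_w=0$. It follows that $\n_\zb$ annihilates $A$, $B$ and $\phi_z$. Since also $\om(A,B)=0$, equations \eqref{spinor} and \eqref{map} hold.
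\end{proof}

\begin{rem}
If $M=S^2$ and $\phi$ is constant, then $A$ and $B$ are entire $\C^2$-valued functions tending to zero, so $\psi=0$. Together with Theorem \ref{t4}, this lists all Dirac-harmonic maps between two-spheres.
\end{rem}

\begin{thebibliography}{99}

\bibitem{a} B. Ammann: Are all Dirac-harmonic maps uncoupled? arXiv:2209.03074.

\bibitem{c} E. Calabi: Minimal immersions of surfaces in Euclidean spheres. J. Differential Geom. {\bf 1} (1967), 111--125.

\bibitem{cjlw} Q. Chen, J. Jost, J. Li and G. Wang: Dirac-harmonic maps. Math. Z. {\bf 254} (2006), 409--432.

\bibitem{cjsz} Q. Chen, J. Jost, L. Sun and M. Zhu: Dirac-harmonic maps between Riemann surfaces. Asian J. Math. {\bf 23} (2019).

\bibitem{ew} J. Eells and J. C. Wood: Restrictions on harmonic maps of surfaces. Topology {\bf 15} (1976), 263--266.

\bibitem{hi} N. Hitchin: Harmonic spinors. Adv. Math. {\bf 14} (1974), 1--55.

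\bibitem{ho} H. Hopf: Differential geometry in the large. Lecture Notes in Math. {\bf 1000}, Springer, 1983.

\bibitem{jsz} J. Jost, L. Sun and J. Zhu: Dirac-harmonic maps with trivial index. arXiv:2209.04106.

\bibitem{jz1} J. Jost and J. Zhu: Coupled Dirac-harmonic maps from closed spin tori. arXiv:2610.09754.

\bibitem{jz2} J. Jost and J. Zhu: A complete existence criterion for coupled Dirac-harmonic maps from tori to surfaces. arXiv:2611.38279.

\bibitem{lm} H. B. Lawson and M.-L. Michelsohn: Spin geometry. Princeton University Press, 1989.

\bibitem{y} L. Yang: A structure theorem of Dirac-harmonic maps between spheres. Calc. Var. Partial Differential Equations {\bf 35} (2009), 409--420; arXiv:0806.3803.

\end{thebibliography}

\end{document}
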